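\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\iso}{\cong}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Exc}{\mathrm{Exc}}
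\newcommand{\dv}{\mathrm{div}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\TR}{\Theta^{\mathrm{reg}}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cha}{\widehat{\operatorname{Ch}}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\beps}{\overline{\epsilon}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of modularity]{A short proof of the modularity of
arithmetic special divisors on unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruinier, Howard, Kudla, Rapoport and Yang proved that the arithmetic special
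divisors on the compactified Kr\"amer model of a unitary Shimura variety of
signature $(n-1,1)$, $n\ge 3$, are the coefficients of a modular form. We give a
short proof of this theorem. It rests on the adjunction formula for special
divisors, applied once on the exceptional divisor and once on a Tate curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the modularity theorem of Bruinier,
Howard, Kudla, Rapoport and Yang \cite{BHKRY}, with the same hypotheses and the
same conclusion.

The original proof computes the divisor of a Borcherds product from its
Fourier--Jacobi expansions along integral boundary charts, and passes to a
second, singular, integral model in order to reach the vertical components that
miss the boundary. The proof below uses one integral model and no boundary
charts. The only expansion whose integrality matters is the $q$-expansion of a
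classical modular form in one variable.

\subsection{Statement of the main result}

Let $\kk\subset\C$ be an imaginary quadratic field whose discriminant $-D$ is
odd, and let $n\ge 3$. Let $\calS$ be a union of connected components of
Kr\"amer's moduli stack over $\co_\kk$, which classifies pairs $(A_0,A)$ of
principally polarized abelian schemes with $\co_\kk$-actions of signatures
$(1,0)$ and $(n-1,1)$. The stack $\calS_{\mathrm{Kra}}$ of \cite{BHKRY} is such a
union. Write $\calS^*$ for the toroidal compactification, $\bm\omega$ for its
line bundle of weight one modular forms, and $\Exc$ for its exceptional divisor.
Definitions are recalled in \S\ref{s:unitary}.

For $m>0$ let $\calZ^*(m)$ be the closure in $\calS^*$ of the Kudla--Rapoport
divisor $\calZ(m)$, and put
\[
\calZ^\tot(m)=\calZ^*(m)+\frac{m}{n-2}\sum_\Phi r_{\Lambda_\Phi}(m)\cdot\calS^*(\Phi).
\]
Here $\calS^*(\Phi)$ runs over the boundary components, $\Lambda_\Phi$ is the
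positive definite hermitian lattice of rank $n-2$ attached to the cusp $\Phi$,
and $r_\Lambda(m)$ counts the vectors of norm $m$ in a lattice $\Lambda$. Put also
$\calZ^\tot(0)=\bm\omega^{-1}+\Exc$.

Let $\chi$ be the $n^{\mathrm{th}}$ power of the quadratic character of $\kk$, and
let $M_n(D,\chi)$ be the space of holomorphic modular forms of weight $n$ and
character $\chi$ on $\Gamma_0(D)$. A power series with coefficients in a
$\Q$-vector space is called \emph{modular} if every $\Q$-linear map from that
space to $\C$ carries it into $M_n(D,\chi)$.

\begin{bigtheorem}[{\cite[Theorem A]{BHKRY}}]\label{ThmA}
The series
\[
\sum_{m\ge0}\calZ^\tot(m)\cdot q^m\in\Ch^1_\Q(\calS^*)[[q]]
\]
is modular.
\end{bigtheorem}

Now let $\Cha^1_\Q(\calS^*)$ be the arithmetic Chow group with rational
coefficients, with $\log$-$\log$ singularities permitted at the boundary as in
\cite{BKK}. The regularized theta lifts and the metric on $\bm\omega$ recalled
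in \S\ref{ss:green} give classes
\begin{align*}
\widehat\calZ^\tot(m)&=\big(\calZ^\tot(m),\TR(f_m)\big)\qquad(m>0),\\
\widehat\calZ^\tot(0)&=\widehat{\bm\omega}^{-1}+(\Exc,-\log D).
\end{align*}

\begin{bigtheorem}[{\cite[Theorem B]{BHKRY}}]\label{ThmB}
The series
\[
\sum_{m\ge0}\widehat\calZ^\tot(m)\cdot q^m\in\Cha^1_\Q(\calS^*)[[q]]
\]
is modular.
\end{bigtheorem}

\begin{remark}
No result of \cite{BHKRY} is used. We quote the basic geometry of $\calS^*$ and
its special divisors (Theorem \ref{thm:model} and \S\ref{ss:divisors}), the growth
estimates that make the above classes well defined (Theorem \ref{thm:green}), and
two theorems of Borcherds over $\C$ (in \S\ref{ss:criterion} and
\S\ref{ss:product}). Beyond these we need only standard facts, chiefly about
deformations of abelian schemes and the Tate curve. The auxiliary results of
\cite{BHKRY} on the Pappas model, on Fourier--Jacobi coefficients, and on constant
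terms at the other cusps are bypassed, and are not reproved here.
\end{remark}

\subsection{Sketch of the proof, part I: vertical components}

Let $f=\sum c(m)q^m$ be a weakly holomorphic form of weight $2-n$ that
\emph{vanishes} at every cusp other than $\infty$, and let $\calL(f)$ be the
metrized line bundle with class $\sum_{m\ge0}c(-m)\widehat\calZ^\tot(m)$. By Serre
duality it is enough to show that a power of $\calL(f)$ is trivial. The vanishing
condition removes the Eisenstein series that occur in \cite{BHKRY}. The Borcherds
product of $f$ trivializes $\calL(f)$ over $\C$, so $\calL(f)$ has a rational section
with vertical divisor and locally constant norm.

The class $\widehat\calZ^\tot(0)$ belongs to a line bundle $\calN$ that restricts to
the normal bundle on every branch of every special divisor. On any family in
which $\Hom_{\co_\kk}(A_0,A)$ is a constant lattice $\Lambda$ we therefore have
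\begin{equation}\label{intro adjunction}
\calL(f)\iso\calN^{\kappa(\Lambda)},\qquad
\kappa(\Lambda)=\sum_{m\ge0}c(-m)\,r_\Lambda(m).
\end{equation}
Each component of $\Exc$ is such a family, with $\Lambda$ of rank $n$. The theta
series of $\Lambda$ then has weight $n$, which forces $\kappa(\Lambda)=0$. It follows
that our vertical divisor is a sum of connected components of fibers. These are
torsion in the Chow group, and Theorem \ref{ThmA} follows.

\subsection{Sketch of the proof, part II: the archimedean constants}

At this point a power of $\calL(f)$ has a nowhere vanishing section $s$ of locally
constant norm. We must show that, after passing to a further power, the values
of $\|s\|$ are the absolute values of a global unit. As we work with rational
coefficients, this asks for more than the vanishing of an arithmetic degree.

Each component of $\calS$ receives a map from a modular curve, along which
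$A=E'\times E\times B$ for a varying isogeny $E'\to E$ and a fixed CM abelian
scheme $B$. Over the Tate curve \eqref{intro adjunction} holds with $\Lambda$ of
rank $n-2$, and turns $s$ into an invertible Laurent series over a ring of
algebraic integers. The leading coefficient of this series is a unit. By the
product formula, its absolute value is $\|s\|$ times a power of $|\Delta_0|$, where
$\Delta_0$ is the discriminant of $A_0$. As $A_0$ has good reduction, $\Delta_0$ is a
unit too, and Theorem \ref{ThmB} follows.

\subsection{The structure of the paper, and earlier work}

In \S\ref{s:unitary} we recall the integral model and prove the adjunction formula.
This formula is not new. The use of deformation theory for improper
intersections of these divisors is due to Bruinier, Howard and Yang \cite{BHY}.
The bundle that plays the role of $\calN$ at ramified primes was found by Howard
\cite{Ho19}, and was compared with $\bm\omega$ by He, Shi and Yang \cite{HSY}. We
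include short proofs, as we need the exact normalization over $\C$.

In \S\ref{s:borcherds} we set up Borcherds' method \cite{Bo99} for proving
modularity, which is also the starting point of \cite{BHKRY}, and compute one
leading term of a Borcherds product. That term can also be read off from Kudla's
product formula \cite{Ku}. Removing linear factors before restricting a product
is Borcherds' quasi-pullback \cite{Bo95}. Howard and Madapusi Pera \cite{HMP} combined
it with deformation theory on orthogonal Shimura varieties, and both
\cite{BHKRY} and \cite{HMP} normalize Borcherds products by expanding at a cusp.

In \S\ref{s:curve} we construct the modular curve by a variant of Serre's tensor
construction; compare \cite{Ho20}. Maps of the shape $A_1\mapsto A_1\times B$ are used
in \cite{HSY} in the opposite direction, to deduce the case $n=2$ from
Theorem \ref{ThmB}.

In \S\ref{s:modularity} we prove the two theorems. The idea of promoting modularity
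from the generic fiber by testing on well chosen curves appears in
\cite{KRY,Qiu,Zh}. What we add is the observation that the exceptional divisor
and a single Tate curve in each component suffice for the full theorem, and that
neither requires the calculation of an intersection multiplicity.

\subsection{Notation}

Put $\delta=\sqrt{-D}$, with $\Im\delta>0$, and $\nu=(D+\delta)/2$. Then
$\co_\kk=\Z+\Z\nu$, and the different is $\mathfrak d=\delta\co_\kk=\Z D+\Z\nu$. We write
$\Tr=\Tr_{\kk/\Q}$, and note that $\Tr(\co_\kk)=\Z$. On an $\co_\kk$-scheme $S$ put
\[
\epsilon=\nu\otimes1-1\otimes\overline\nu,\qquad
\beps=\overline\nu\otimes1-1\otimes\overline\nu
\]
in $\co_\kk\otimes_\Z\co_S$. Each generates an ideal that is an $\co_S$-module direct
summand of rank one. A module is killed by $\beps$ exactly when $\co_\kk$ acts
through the structure map, and by $\epsilon$ exactly when it acts through the
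conjugate map. In the second case $\beps$ acts as the scalar $\delta\in\co_S$.

Hermitian forms are linear in the first variable. For a hermitian lattice $L$ we
write $Q(x)=\langle x,x\rangle$ and $[x,y]=\Tr\langle x,y\rangle$, extend both to
$L\otimes_\Z\C$ as $\C$-quadratic and $\C$-bilinear forms, and let $L'$ be the dual
lattice for $[\cdot,\cdot]$. If $L$ is self-dual as a hermitian lattice then
$L'=\mathfrak d^{-1}L$.

Stacks are Deligne--Mumford stacks. Complex points and complex embeddings are
always taken over $\kk\subset\C$. Principal arithmetic divisors are the pairs
$(\dv(g),-\log|g|^2)$. Finally $e(z)=e^{2\pi iz}$, and $\eta$ is Dedekind's function.

\section{Unitary Shimura varieties}\label{s:unitary}

This section recalls the integral model and its special divisors, and identifies
the constant term of the generating series with their common normal bundle.

\subsection{Integral models}\label{ss:models}

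The de Rham homology $H(A)$ of an abelian scheme sits in an exact sequence
\[
0\to\Fil(A)\to H(A)\to\Lie(A)\to0 .
\]
A principal polarization gives a perfect alternating form $\psi$ on $H(A)$, which
puts $\Fil(A)$ and $\Lie(A)$ in duality. Over $\C$ it is $\pm2\pi i$ times the integral
Riemann form $\psi^{\mathrm B}$ on Betti homology. For $A_0$ we write $\psi_0$ and
$\psi_0^{\mathrm B}$.

Consider principally polarized abelian schemes $A$ over $\co_\kk$-schemes, with an
action of $\co_\kk$ on which the Rosati involution is complex conjugation. Let
$\calM_{(r,0)}$ classify those of dimension $r$ with $\beps\,\Lie(A)=0$. This stack is
proper and \'etale over $\co_\kk$ \cite[Proposition 2.1.2]{Ho15}. As $H(A)$ is locally
free over $\co_\kk\otimes\co_S$, a comparison of ranks gives
\begin{equation}\label{cm filtration}
\Fil(A)=\beps H(A)\qquad\text{for }A\in\calM_{(r,0)}(S).
\end{equation}
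Let $\calM_{(n-1,1)}$ classify those of dimension $n$, together with a local direct
summand $\calF\subset\Lie(A)$ of rank $n-1$ such that $\beps\calF=0$ and
$\epsilon\,\Lie(A)\subset\calF$. We fix an open and closed substack
\[
\calS\subset\calM_{(1,0)}\times_{\co_\kk}\calM_{(n-1,1)}
\]
with universal pair $(A_0,A)$.

Let $\Exc\subset\calS$ be the zero scheme of the endomorphism $\beps$ of $\Lie(A)$.
As $\beps$ acts on $\Lie(A)/\calF$ by $\delta$, we have $\delta=0$ on $\Exc$. Thus $\Exc$
classifies points $(A_0,A)$ of an open and closed substack of
$(\calM_{(1,0)}\times\calM_{(n,0)})_{/(\co_\kk/\mathfrak d)}$, together with an arbitrary
hyperplane $\calF\subset\Lie(A)$. It is a $\PP^{n-1}$-bundle over a stack proper and
\'etale over $\co_\kk/\mathfrak d$. In particular it is reduced, and is the exceptional
divisor of \cite{BHKRY}. We call the geometric fibers $\PP\iso\PP^{n-1}$ of this
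bundle the \emph{exceptional fibers}.

\begin{theorem}[Pappas, Kr\"amer, Howard]\label{thm:model}
The toroidal compactification $\calS^*$ is regular, and is proper and flat over
$\co_\kk$ with reduced fibers.
\begin{enumerate}
\item The boundary is a divisor, smooth over $\co_\kk$, and
$\calS^*\smallsetminus\Exc$ is smooth over $\co_\kk$.
\item There is an equality of Cartier divisors $\dv(\delta)=\Exc+\calR$, in which
$\calR$ is smooth over $\co_\kk/\mathfrak d$ and cuts out a smooth quadric in every
exceptional fiber.
\end{enumerate}
\end{theorem}

For the compactification see \cite[Theorem A]{Ho15}. The remaining assertions are
the description of the local model in \cite[Theorem 4.5]{Pa} and \cite[\S4]{Kr}.

The line bundle of weight one modular forms is
\[
\bm\omega=\underline{\Hom}(\Lie(A_0),\calF^\perp),
\]
where $\calF^\perp\subset\Fil(A)$ is the annihilator of $\calF$. It has a canonical
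extension to $\calS^*$. Over $\calS$ we identify
\begin{equation}\label{omega dual}
\bm\omega^{-1}=\underline{\Hom}(\Fil(A_0),\Lie(A)/\calF)
\end{equation}
by the pairing $(o,w)$ for which
\begin{equation}\label{pairing}
(o,w)\cdot\psi_0(a',a)=\psi(o(a'),w(a)),\qquad a'\in\Fil(A_0),\ a\in\Lie(A_0).
\end{equation}

We also recall the complex uniformization \cite{KR,Ho15}. At a complex point, the
homology groups $\mathfrak a_0=H_1(A_0,\Z)$ and $\mathfrak a=H_1(A,\Z)$ are self-dual
hermitian lattices of signatures $(1,0)$ and $(n-1,1)$, with Riemann forms
$\Tr(\delta^{-1}\langle\cdot,\cdot\rangle)$. Two complex points lie in the same connected
component exactly when their pairs $(\mathfrak a_0,\mathfrak a)$ are isometric. The lattice
$L=\Hom_{\co_\kk}(\mathfrak a_0,\mathfrak a)$ is self-dual for the hermitian form
determined by
\begin{equation}\label{norm}
Q(x)\cdot\psi^{\mathrm B}_0(a',a)=\psi^{\mathrm B}(xa',xa).
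\end{equation}
The component is the quotient by $\mathrm U(\mathfrak a_0)\times\mathrm U(\mathfrak a)$ of
\[
\calD=\{w\in\epsilon(L\otimes_\Z\C):[w,\overline w]<0\}/\C^\times .
\]
Viewing a vector of $\bm\omega$ as a map $H(A_0)\to H(A)$ that kills $\Fil(A_0)$
identifies $\bm\omega$ with the tautological bundle on $\calD$. Every $x\in L$ thus
defines a section $[x,\cdot]$ of $\bm\omega^{-1}$ on $\calD$. The cusps correspond to
isotropic direct summands $I\subset L$ of rank one, and the lattice $\Lambda_\Phi$ of the
introduction is $I^\perp/I$.

\subsection{Special divisors}\label{ss:divisors}

Over a connected base, $\Hom_{\co_\kk}(A_0,A)$ has the positive definite hermitian
form $\langle x_1,x_2\rangle=x_2^\vee\circ x_1\in\co_\kk$. For $m>0$ let $\calZ(m)$ classify
points of $\calS$ together with an $x\in\Hom_{\co_\kk}(A_0,A)$ of norm $Q(x)=m$. The map
$\calZ(m)\to\calS$ is finite and unramified \cite{KR}. \'Etale locally on $\calS$ it is a
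disjoint union of effective Cartier divisors \cite[Proposition 3.2.3]{Ho15}. We call
these its \emph{branches}, and write $\calZ(m)$ also for their sum. On $\calD$ the
branches are the divisors of the sections $[x,\cdot]$ with $x\in L$ and $Q(x)=m$.

We use deformation theory in the following form; see \cite{Me} and
\cite[\S2.1.6]{Lan}. Let $Z\subset Z'$ be a square zero thickening, let $A_0$ and $A$ be
abelian schemes over $Z'$, and let $x:A_{0Z}\to A_Z$ be a homomorphism. The map on
homology induced by $x$ has a functorial extension $x':H(A_0)\to H(A)$ over $Z'$, and
$x$ extends to $Z'$ if and only if $x'(\Fil(A_0))\subset\Fil(A)$. Over $\C$, the map
$x'$ is obtained by parallel transport of Betti homology.

The next lemma is known; compare \cite[Theorem 5.1]{BHY}.

\begin{lemma}\label{lem:rigid}
Let $(A_0,B)$ be the universal pair over $\calM_{(1,0)}\times\calM_{(r,0)}$. The \'etale
sheaf $\underline{\Hom}_{\co_\kk}(A_0,B)$ is locally constant, and its geometric
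fibers are self-dual hermitian lattices of rank $r$.
\end{lemma}

\begin{proof}
The homomorphisms of any given norm are parametrized by a finite unramified
stack over the base. It is \'etale, because \eqref{cm filtration} shows that every
$\co_\kk$-linear $x'$ respects the Hodge filtrations. This gives local constancy.
Every component of the base has a complex point, and there the fiber is
$\Hom_{\co_\kk}(H_1(A_0,\Z),H_1(B,\Z))$, which is self-dual of rank $r$.
\end{proof}

\subsection{The normal bundle}

Define a line bundle on $\calS^*$ by
\[
\calN=\bm\omega^{-1}(\Exc-\dv(\delta))\subset\bm\omega^{-1}.
\]
It equals $\bm\omega^{-1}$ on the generic fiber. The following lemma identifies it
with the bundle of \cite[\S3]{Ho19}; compare \cite[\S3]{HSY}.

\begin{lemma}\label{lem:line}
There is a local direct summand $\calG\subset\Lie(A)$ of rank one over $\calS$ which
contains $\beps\,\Lie(A)$, and equals it away from $\Exc$. The projection
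$\calG\to\Lie(A)/\calF$ and \eqref{omega dual} identify
\[
\underline{\Hom}(\Fil(A_0),\calG)=\calN|_{\calS}.
\]
\end{lemma}

\begin{proof}
As $\beps$ kills $\calF$, it induces a map $\Lie(A)/\calF\to\Lie(A)$. The zero scheme of
this map is the Cartier divisor $\Exc$, so it extends to an isomorphism of
$(\Lie(A)/\calF)(\Exc)$ onto a local direct summand $\calG$. Its composition with the
projection to $\Lie(A)/\calF$ is multiplication by $\delta$. Hence $\calG$ projects
isomorphically onto $(\Lie(A)/\calF)(\Exc-\dv(\delta))$.
\end{proof}

\begin{proposition}[Adjunction]\label{prop:adjunction}
Fix $m>0$, a morphism $T\to\calS$ from a locally noetherian stack, and a hermitian
lattice $\Lambda\subset\Hom_{\co_\kk}(A_{0T},A_T)$. Assume that, at every geometric point
$t$ of $T$, the vectors of norm $m$ in $\Hom_{\co_\kk}(A_{0t},A_t)$ are exactly those of
$\Lambda$. Then there is a canonical isomorphism
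\[
\co(\calZ(m))|_T\iso\calN^{r_\Lambda(m)}|_T .
\]
At a complex point of $T$ it is the fiber of the isomorphism, defined near the
corresponding point of $\calD$, that sends the canonical section $\mathbf 1$ to
$\bigotimes_{x\in\Lambda,\,Q(x)=m}[x,\cdot]$.
\end{proposition}

\begin{proof}
We follow \cite[\S4]{Ho19}. Let $Z\subset U$ be a branch of $\calZ(m)$ in an \'etale chart
of $\calS$, with ideal sheaf $\mathcal I$ and universal homomorphism $x$, and let
$Z'\subset U$ be defined by $\mathcal I^2$. By \eqref{cm filtration} the composition
\[
o_x:\Fil(A_0)\xrightarrow{x'}H(A)\to\Lie(A)
\]
over $Z'$ has image in $\beps\,\Lie(A)$, and hence in $\calG$. So $o_x$ is a section of
$\calN|_{Z'}$. Since $\calG$ is a local direct summand, the zero scheme of this section
is the largest closed subscheme of $Z'$ to which $x$ extends, namely $Z$. Thus $o_x$
is a surjection of line bundles $\calN^{-1}|_Z\to\mathcal I/\mathcal I^2$, and so defines an
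isomorphism
\begin{equation}\label{branch}
\co(Z)|_Z\iso\calN|_Z .
\end{equation}

The vectors of norm $m$ in $\Lambda$ give disjoint sections of the finite unramified
map $\calZ(m)\times_\calS T\to T$. They are open and closed immersions, and by hypothesis
they cover. So, \'etale locally, $T$ factors through one branch for each such
vector, and misses all other branches. Take the tensor product of the
isomorphisms \eqref{branch} for the former and the trivializations by $\mathbf 1$ for
the latter. These involve no choices, so they glue.

On $\calD$, any $x\in L$ defines a horizontal map $H(A_0)\to H(A)$, and hence a
holomorphic section $o_x$ of $\calN$ extending the one above. Polarizing
\eqref{norm} gives
\[
[x,w]\cdot\psi_0(a',a)=\psi(xa',wa)+\psi(wa',xa).
\]
If $w\in\bm\omega$ and $a'\in\Fil(A_0)$ then $wa'=0$. Comparison with \eqref{pairing} gives
\begin{equation}\label{obstruction}
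o_x=[x,\cdot]\qquad\text{for all }x\in L,
\end{equation}
and the final claim follows.
\end{proof}

\section{Unitary Borcherds products}\label{s:borcherds}

We now reduce the theorems to the triviality of certain metrized line bundles,
and trivialize those bundles over $\C$.

\subsection{The modularity criterion}\label{ss:criterion}

\begin{definition}
A weakly holomorphic modular form $f=\sum c(m)q^m$ of weight $2-n$ and character
$\chi$ on $\Gamma_0(D)$ is \emph{admissible} if it vanishes at every cusp other than
$\infty$, and $c(m)\in\Z$ for $m\le0$.
\end{definition}

\begin{proposition}\label{prop:criterion}
A series $\sum_{m\ge0}d(m)q^m\in\C[[q]]$ lies in $M_n(D,\chi)$ if and only if
$\sum_{m\ge0}c(-m)d(m)=0$ for every admissible $f$.
\end{proposition}

\begin{proof}
By Serre duality \cite[Theorem 3.1]{Bo99}, prescribed polar parts and constant terms
at the cusps come from a weakly holomorphic form of weight $2-n$ and character
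$\chi$ if and only if they annihilate $M_n(D,\chi)$ under the residue pairing.
Prescribe $0$ at all cusps other than $\infty$. The polynomials
$\sum_{m\ge0}c(-m)q^{-m}$ that occur are then exactly the annihilator of $M_n(D,\chi)$
in $\C[q^{-1}]$. This annihilator is spanned by integral polynomials, as
$M_n(D,\chi)$ has a basis with rational coefficients. Being finite dimensional,
$M_n(D,\chi)$ is its own double annihilator.
\end{proof}

For an admissible $f$ and a positive definite hermitian lattice $\Lambda$, put
\[
\kappa(\Lambda)=\sum_{x\in\Lambda}c(-Q(x)),
\]
the term $x=0$ included. If $\Lambda$ is self-dual of rank $n$, then its theta series
$\sum_xq^{Q(x)}$ lies in $M_n(D,\chi)$. Hence
\begin{equation}\label{kappa zero}
\kappa(\Lambda)=0\qquad\text{if $\Lambda$ is self-dual of rank $n$.}
\end{equation}

\subsection{Green functions}\label{ss:green}

Fix a component of $\calS(\C)$, with lattice $L$. Let $\omega_L$ be the Weil
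representation of $\SL_2(\Z)$ on $\C[L'/L]$, with standard basis $\phi_\mu$. A harmonic
Maass form $f$ of weight $2-n$ and character $\chi$ on $\Gamma_0(D)$ induces
\[
\tilde f=\sum_{h\in\Gamma_0(D)\backslash\SL_2(\Z)}(f|_{2-n}h)\cdot\omega_L(h)^{-1}\phi_0 .
\]
Let $\TR(f)$ be Borcherds' regularized integral \cite[\S6]{Bo98} of $\tilde f$ against
the Siegel theta function of $(L,Q)$. It is a function of the line $\C w$, for $w$ in
the cone
\[
\mathcal C=\{w\in L\otimes_\Z\C:Q(w)=0,\ [w,\overline w]<0\}.
\]
It is invariant under all isometries of $(L,Q)$, as these fix $\phi_0$ and commute with
$\omega_L$. Restricting to $\calD$ and varying the component gives a function on
$\calS(\C)$. For $w\in\mathcal C$ put
\[
\|w\|^2=-\frac{[w,\overline w]}{4\pi e^\gamma},\qquad\gamma=-\Gamma'(1).
\]
This defines the metrized line bundle $\widehat{\bm\omega}$.

For $m>0$ let $f_m$ be the unique harmonic Maass form as above that is
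$q^{-m}+O(1)$ at $\infty$ and bounded at the other cusps \cite[\S3]{BF}.

\begin{theorem}[{\cite[Theorem 4.10, Corollary 4.12, Proposition 6.3]{BHY}}]
\label{thm:green}
The function $\TR(f_m)$ is a Green function for $\calZ^\tot(m)$ with $\log$-$\log$
singularities along the boundary. The metric on $\bm\omega$ also has $\log$-$\log$
singularities along the boundary.
\end{theorem}

Give $\calN$ the metric of $\widehat{\bm\omega}^{-1}$. Since $(\dv(\delta),-\log D)$ is
principal, the class of $\calN$ in $\Cha^1_\Q(\calS^*)$ is
\[
\widehat{\bm\omega}^{-1}+(\Exc-\dv(\delta),0)
=\widehat{\bm\omega}^{-1}+(\Exc,-\log D)=\widehat\calZ^\tot(0).
\]

For the rest of the paper $f$ is an admissible form, and $k=c(0)$. We are free to
replace $f$ by a positive integer multiple, and so assume that $n-2$ divides
$c(-m)$ for all $m>0$. The uniqueness of the $f_m$ gives $f=\sum_{m>0}c(-m)f_m$.
Define
\[
\calL(f)=\co\Big(\sum_{m>0}c(-m)\calZ^\tot(m)\Big)\otimes\calN^k,
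\]
with the first factor metrized by $-\log\|\mathbf 1\|^2=\TR(f)$. The class of this
metrized line bundle is
\begin{equation}\label{class}
\sum_{m\ge0}c(-m)\cdot\widehat\calZ^\tot(m)\in\Cha^1_\Q(\calS^*).
\end{equation}

\subsection{The Borcherds product}\label{ss:product}

Write $\tilde c(m,\mu)$ for the Fourier coefficients of $\tilde f$. If
$h\notin\Gamma_0(D)$ then $h\infty$ is not equivalent to $\infty$, so $f|_{2-n}h$ vanishes
at $\infty$. Therefore
\begin{equation}\label{principal part}
\tilde c(m,0)=c(m),\qquad\tilde c(m,\mu)=0\qquad\text{for }m\le0\text{ and }\mu\ne0 .
\end{equation}

\begin{theorem}[Borcherds]\label{thm:borcherds}
On either connected component $\mathcal C^+$ of $\mathcal C$ there is a meromorphic
function $\Psi$, homogeneous of degree $-k$, with the following properties.
\begin{enumerate}
\item Its zeros and poles lie on the hyperplanes $[x,w]=0$ with $x\in L$, $Q(x)>0$
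and $c(-Q(x))\ne0$. Away from these,
\[
\TR(f)=-2\log\big(|\Psi(w)|\cdot(2\pi\|w\|)^k\big).
\]
\item The stabilizer of $\mathcal C^+$ in $\mathrm{SO}(L)$ acts on $\Psi$ by a character
of finite order.
\item Suppose that $(L,Q)$ is an orthogonal sum $(\Z\ell+\Z\ell')\oplus L_1$ with
$\ell,\ell'$ isotropic and $[\ell,\ell']=1$. Normalize $w\in\mathcal C^+$ by $[\ell,w]=1$, and let
$w_1$ be its component in $L_1\otimes\C$. Let $Y$ be a value of $\Im w_1$ that is not
orthogonal to any nonzero $\lambda\in L_1'$ with $\tilde c(-Q(\lambda),\lambda)\ne0$. There
are a vector $\rho\in L_1\otimes\R$ and a constant $C$ with $|C|=1$ such that
\[
\Psi(w)=C\,e([\rho,w])\prod_{\substack{\lambda\in L_1'\\ [\lambda,Y]>0}}
\big(1-e([\lambda,w])\big)^{2\tilde c(-Q(\lambda),\lambda)}
\]
when $\Im w_1$ is close to a large multiple of $Y$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 13.3]{Bo98} for the form $2\tilde f$, with the sign of the
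quadratic form reversed. The expression $\log|Y|+\Gamma'(1)/2+\log\sqrt{2\pi}$ found
there is our $\log(2\pi\|w\|)$. For the finiteness in (2), see the correction to
\cite{Bo99}.

\begin{proposition}\label{prop:complex}
After replacing $f$ by a positive integer multiple, $\calL(f)$ has a nowhere
vanishing section $s_f$ over $\calS^*_{/\C}$ with $\|s_f\|=1$. On each component of
$\calS(\C)$ it is given by
\[
s_f=(2\pi)^{-k}\,\Psi(w)^{-1}\cdot\mathbf 1\otimes w^{\otimes-k}.
\]
\end{proposition}

\begin{proof}
Take for $\mathcal C^+$ the component lying over $\calD$. No hyperplane in part (1) of
Theorem \ref{thm:borcherds} contains $\calD$, so the formula defines a meromorphic
section on $\calD$. By (2) it descends to $\calS(\C)$ once $f$ is replaced by a
multiple. By (1) its norm is $1$, so it has no zeros or poles there.

Near a boundary point write $s_f=g\cdot s_0$, where $s_0$ is a local generator, and let
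$t$ be an equation for the boundary. Theorem \ref{thm:green} gives
$\log|g|=-\log\|s_0\|=o(\log|t|)$. Hence $g$ and $g^{-1}$ both extend holomorphically
across $t=0$. The extended section is algebraic by GAGA.
\end{proof}

\subsection{A leading term}\label{ss:leading}

In this subsection we suppose that $(L,Q)$ is an orthogonal sum $M\oplus\Lambda$, in
which $\Lambda$ is a positive definite hermitian lattice and
\[
M=\{y=(y_{ij})\in\mathrm{Mat}_2(\Z):D\mid y_{22}\},\qquad Q(y)=\det y .
\]
For $\tau_0,\tau$ in the upper half plane and $u\in\Lambda\otimes_\Z\C$, put
\[
w(\tau_0,\tau,u)=\left(\begin{pmatrix}\tau&\tau_0\tau-Q(u)\\-1&-\tau_0\end{pmatrix},u\right).
\]
Write $q_0=e(\tau_0)$ and $q=e(\tau)$, let $v_0,v,t$ be the imaginary parts of
$\tau_0,\tau,u$, and set $v'=v-Q(t)/v_0$. Then $Q(w)=0$ and $[w,\overline w]=-4v_0v'$. Let
$\mathcal C^+$ be the component containing these vectors for $v'>0$. For $y\in M$ we have
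\begin{equation}\label{linear form}
[y,w(\tau_0,\tau,0)]=\begin{pmatrix}1&\tau\end{pmatrix}y\begin{pmatrix}-\tau_0\\1\end{pmatrix}.
\end{equation}
Abbreviate $\kappa=\kappa(\Lambda)$, and define a function homogeneous of degree $-\kappa$ by
\[
\Psi^\flat(w)=\Psi(w)\prod_{x\in\Lambda\smallsetminus\{0\}}\big(2\pi[x,w]\big)^{-c(-Q(x))}.
\]

\begin{proposition}\label{prop:leading}
There is a $\beta\in\R$ such that, for every fixed $\tau_0$,
\[
\lim_{v\to\infty}|q|^{-\beta}\cdot|\Psi^\flat(w(\tau_0,\tau,0))|=|\eta(\tau_0)|^{2\kappa}.
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:borcherds}(3) with
$\ell=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$\ell'=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$.
The vectors of $L_1'$ are $\lambda=(\mathrm{diag}(-a,b),x)$ with $a\in D^{-1}\Z$, $b\in\Z$ and
$x\in\Lambda'$, and
\[
[\lambda,w]=a\tau_0+b\tau+[x,u],\qquad-Q(\lambda)=ab-Q(x).
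\]

First consider the factors with $b>0$. Setting $m=ab-Q(x)\in D^{-1}\Z$, we have
\[
\Im[\lambda,w]=bv'+\frac{mv_0}{b}+\frac{Q(v_0x+bt)}{bv_0}.
\]
The coefficients $\tilde c(m,\mu)$ vanish for $m\ll0$ and are $O(e^{C_1\sqrt m})$ for
$m\ge0$, in which case $bv'+mv_0/b\ge2\sqrt{mv_0v'}$. Take $C_2$ large, and consider
the connected region $v'>C_2(v_0+v_0^{-1})$. There $\Im[\lambda,w]\ge bv'/2$ whenever the
exponent is nonzero, and summing over $m$ and $x$ gives
\[
\sum_{\lambda:\,b>0}\big|\tilde c(m,\lambda)\,e([\lambda,w])\big|\ll\sum_{b>0}b^{n-1}e^{-\pi bv'}
\]
locally uniformly in $v_0$. So the product $\Pi$ of these factors is holomorphic and
nonzero on the region, and tends to $1$ as $v\to\infty$.

If $b=0$, then \eqref{principal part} shows that the exponent is $2c(-Q(x))$ when
$a\in\Z$ and $x\in\Lambda$, and is $0$ otherwise. Choose $Y$ to come from a point of the
region whose coordinate $t=t_Y$ satisfies $0<|[x,t_Y]|<v_0$ for the finitely many
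nonzero $x\in\Lambda$ with $c(-Q(x))\ne0$. Among vectors with nonzero exponent, the
condition $[\lambda,Y]>0$ then says that $(b,a,[x,t_Y])$ is lexicographically positive.
By analytic continuation, throughout the region we have
\begin{align*}
\Psi(w)=C\,e([\rho,w])\cdot\Pi&\cdot
\prod_{\substack{x\in\Lambda\\ [x,t_Y]>0}}\big(1-e([x,u])\big)^{2c(-Q(x))}\\
&\cdot\prod_{a\ge1}\prod_{x\in\Lambda}\big(1-q_0^a\,e([x,u])\big)^{2c(-Q(x))}.
\end{align*}
Note that $[x,w]=[x,u]$ for $x\in\Lambda$, and that $|1-e(z)|\sim2\pi|z|$ as $z\to0$. Letting
$u\to0$ gives
\[
|\Psi^\flat(w(\tau_0,\tau,0))|=|q_0|^\alpha\,|q|^\beta\,|\eta(\tau_0)|^{2\kappa}\,|\Pi|
\]
for real constants $\alpha$ and $\beta$.

It remains to show that $\alpha=0$. Right multiplication by $\Gamma(D)$ on $M$ gives
isometries of $L$ that preserve $\mathcal C^+$ and fix $\Lambda$ pointwise. By Theorem
\ref{thm:borcherds}(1) they preserve $|\Psi^\flat(w)|\cdot\|w\|^\kappa$, which depends only on
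the line $\C w$. By \eqref{linear form} they act on the lines $\C w(\tau_0,\tau,0)$ by fixing
$\tau$ and moving $\tau_0$ through its $\Gamma(D)$-orbit. Thus
$v_0^{\kappa/2}|\Psi^\flat(w(\tau_0,\tau,0))|$ is $\Gamma(D)$-invariant in $\tau_0$. So is
$v_0^{1/2}|\eta(\tau_0)|^2$. Letting $v\to\infty$ shows that $|q_0|^\alpha$ is
$\Gamma(D)$-invariant, and hence $\alpha=0$.
\end{proof}

\section{A modular curve}\label{s:curve}

Throughout this section $\calX$ is a connected component of $\calS^*$. We map a modular
curve to $\calX$, describe the map in the coordinates of \S\ref{ss:leading}, and check
that adjunction applies near its cusp.

\subsection{Construction of the curve}\label{ss:construction}

By a \emph{hyperbolic plane} we mean a self-dual hermitian lattice that has an
$\co_\kk$-basis of two isotropic vectors. Any two are isometric.

\begin{lemma}\label{lem:split}
A self-dual hermitian lattice $\mathfrak a$ of signature $(n-1,1)$ is the orthogonal sum
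of a hyperbolic plane and a positive definite self-dual lattice $\mathfrak b$.
\end{lemma}

\begin{proof}
The quadratic form $Q$ is indefinite in $2n\ge6$ variables, so $\mathfrak a$ has an
isotropic direct summand $I$ of rank one. Every ideal class contains a split prime,
so by self-duality there is an $x\in\mathfrak a$ for which $\mathfrak p=\langle x,I\rangle$ is a split
prime. As $I^\perp/I$ is a nonzero direct summand of $\mathfrak a/I$, we may add an element of
$I^\perp$ to $x$ to arrange that $x\notin\mathfrak p\mathfrak a+I$. As $\Tr(\mathfrak p)=\Z$, we may then add an
element of $I$ to arrange that $Q(x)=0$.

The ideal $\langle x,\mathfrak a\rangle$ contains $\mathfrak p$, and is different from $\mathfrak p$ because
$x\notin\mathfrak p\mathfrak a$. So some $x'\in\mathfrak a$ has $\langle x,x'\rangle=1$. As $\Tr(\co_\kk)=\Z$, adding
a multiple of $x$ makes $x'$ isotropic. The span of $x$ and $x'$ is a hyperbolic plane,
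and splits off because it is self-dual.
\end{proof}

Let $(\mathfrak a_0,\mathfrak a)$ be the lattices of a complex point of $\calX\cap\calS$, and let
$\mathfrak b$ be as in the lemma. The stacks $\calM_{(r,0)}$ are proper and \'etale over
$\co_\kk$, so there are a number field $\kk\subset K\subset\C$ and objects
\[
A_0\in\calM_{(1,0)}(\co_K),\qquad B\in\calM_{(n-2,0)}(\co_K)
\]
with homology lattices $\mathfrak a_0$ and $\mathfrak b$. Enlarge $K$ so that $\Fil(A_0)$ has a
generator $\xi_0$, and so that the sheaf $\underline{\Hom}_{\co_\kk}(A_0,B)$ of Lemma
\ref{lem:rigid} is constant. Call its value $\Lambda$. Under $\psi_0$, the generator
$\xi_0$ corresponds to a nowhere vanishing differential on the elliptic curve $A_0$
over $\co_K$. The discriminant of this pair is a unit
\[
\Delta_0\in\co_K^\times .
\]

Let $\calY$ be the $\co_K$-stack of \'etale isogenies $\varphi:E'\to E$ of degree $D$ between
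elliptic curves. It is open in the modular curve $\calY_0(D)_{/\co_K}$ of \cite{KM}, so is
flat over $\co_K$ with smooth geometrically connected generic fiber. Over $\calY$ put
$A_1=E'\times E$, identify $A_1$ with its dual by the product polarization, and define
endomorphisms
\[
[\nu]=\begin{pmatrix}0&-\frac{D+1}{4}\varphi^\vee\\ \varphi&D\end{pmatrix},\qquad
\mu=\begin{pmatrix}2&\varphi^\vee\\ \varphi&\frac{D+1}{2}\end{pmatrix}.
\]
Multiplying matrices gives
\[
[\nu]^2=D[\nu]-\tfrac{D(D+1)}{4},\qquad\mu[\nu]+[\nu]^\vee\mu=D\mu .
\]
The first relation says that $\nu\mapsto[\nu]$ is an action of $\co_\kk$. The matrix $\mu$ is
symmetric and positive definite of determinant $1$, so is a principal polarization.
The second relation says that its Rosati involution is complex conjugation on
$\co_\kk$. From now on $A_1$ carries this action and the polarization $\mu$. Put
$A=A_1\times B$, and let $\pr:A\to E$ be the projection.

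On homology and on Lie algebras, the rule
\begin{equation}\label{tensor}
(a',a)\mapsto\varphi(a')\otimes1+a\otimes\nu
\end{equation}
is $\co_\kk$-linear, and identifies $\pr$ with taking the coefficient of $\nu$.

\begin{proposition}\label{prop:curve}
The pair $(A_0,A)$ defines a morphism $\iota:\calY\to\calX\cap\calS$, and
$o\mapsto\pr(o(\xi_0))$ is an isomorphism $\iota^*\calN\iso\Lie(E)$.
\end{proposition}

\begin{proof}
As $\varphi$ is \'etale, \eqref{tensor} is an isomorphism
$\Lie(A_1)\iso\Lie(E)\otimes_\Z\co_\kk$. Hence $\calF=\epsilon\,\Lie(A_1)\oplus\Lie(B)$ makes $A$ a
point of $\calM_{(n-1,1)}$.

Consider a complex point of $\calY$, written as
\begin{equation}\label{point}
\C/(\Z+\Z D\tau)\to\C/(\Z+\Z\tau),\qquad z\mapsto z,
\end{equation}
and let $\eee_1,\eee_2\in H_1(E,\Z)$ be the classes of $1$ and $\tau$. Then \eqref{tensor}
identifies
\begin{equation}\label{homology}
H_1(A_1,\Z)=\co_\kk\eee_1\oplus\mathfrak d\,\eee_2\subset H_1(E,\Z)\otimes\co_\kk .
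\end{equation}
Since $\Tr(1)=2$, $\Tr(\nu)=D$ and $\Tr(\nu\overline\nu)=D(D+1)/2$, the Riemann form of $\mu$
becomes
\begin{equation}\label{riemann}
\psi^{\mathrm B}(a\otimes\alpha,b\otimes\alpha')
=D^{-1}\,\psi^{\mathrm B}_E(a,b)\,\Tr(\alpha\overline{\alpha'}).
\end{equation}
So $\eee_1$ and $\delta\eee_2$ are isotropic, and \eqref{homology} is a hyperbolic plane.
Over $K\subset\C$ the lattices of $(A_0,A)$ are therefore $(\mathfrak a_0,\mathfrak a)$. As $\calY$ is
connected, it maps to $\calX\cap\calS$.

The coefficient of $\nu$ in $\beps$ is $-1$, so $\beps\,\Lie(A)=\beps\,\Lie(A_1)$ is a local
direct summand of rank one that $\pr$ maps isomorphically to $\Lie(E)$. Thus $\iota$
avoids $\Exc$, and the last claim follows from Lemma \ref{lem:line}.
\end{proof}

\subsection{Explicit coordinates}

Fix any embedding $\sigma:K\to\C$, and base change everything along it. From now on
$\mathfrak a_0=H_1(A_0^\sigma,\Z)$. As $\mathfrak d^{-1}\mathfrak a_0/\mathfrak a_0$ is cyclic of order $D$, we may
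choose a uniformization $A_0^\sigma(\C)=\C/\mathfrak a_0$ in which
\[
\mathfrak a_0=\Z+\Z\tau_0,\qquad\mathfrak d^{-1}\mathfrak a_0=\Z+\Z D^{-1}\tau_0,\qquad\Im\tau_0>0 .
\]
The line $\Fil(A_0^\sigma)\subset\mathfrak a_0\otimes_\Z\C$ is spanned by
$\xi=\tau_0\otimes1-1\otimes\tau_0$. Define $\Omega\in\C^\times$ by $\xi_0=\Omega\,\xi$. The differential
$\psi_0(\xi,\cdot)$ is $\pm2\pi i\,dz$, whose discriminant is $\eta(\tau_0)^{24}$. Therefore
\begin{equation}\label{discriminant}
\sigma(\Delta_0)=\Omega^{-12}\,\eta(\tau_0)^{24}.
\end{equation}

\begin{proposition}\label{prop:coordinates}
The lattice $L$ of the image under $\iota$ of \eqref{point} admits an isometry
$(L,Q)\iso M\oplus\Lambda$, independent of $\tau$, under which that image is the point of
$\calD$ spanned by $w=w(\tau_0,\tau,0)$. The isomorphism of Proposition \ref{prop:curve}
sends the dual vector $w^{\otimes-1}\in\calN$ to $\Omega\in\C=\Lie(E)$.
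\end{proposition}

\begin{proof}
We have $L=\Hom_{\co_\kk}(\mathfrak a_0,H_1(A_1,\Z))\oplus\Lambda$. By \eqref{homology} the first
summand consists of the maps $x(a)=\alpha_1a\,\eee_1+\alpha_2a\,\eee_2$, where $\alpha_1,\alpha_2\in\kk$
satisfy $\alpha_1\mathfrak a_0\subset\co_\kk$ and $\alpha_2\mathfrak d^{-1}\mathfrak a_0\subset\co_\kk$. The coefficient
of $\nu$ in $\alpha\in\kk$ is $\Tr(\delta^{-1}\alpha)$. So the matrix of $\pr\circ x$ in the bases
$1,\tau_0$ and $\eee_1,\eee_2$ is
\[
y=\begin{pmatrix}\Tr(\delta^{-1}\alpha_1)&\Tr(\delta^{-1}\alpha_1\tau_0)\\
\Tr(\delta^{-1}\alpha_2)&\Tr(\delta^{-1}\alpha_2\tau_0)\end{pmatrix}
=\frac1\delta\begin{pmatrix}\alpha_1&-\overline\alpha_1\\ \alpha_2&-\overline\alpha_2\end{pmatrix}
\begin{pmatrix}1&\tau_0\\1&\overline\tau_0\end{pmatrix}.
\]
By trace duality the conditions on $\alpha_1$ and $\alpha_2$ say exactly that
$y_{11},y_{12},y_{21}\in\Z$ and $y_{22}\in D\Z$. Thus $x\mapsto y$ is a bijection onto $M$. As
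$\psi_0^{\mathrm B}(1,\tau_0)=\psi_E^{\mathrm B}(\eee_1,\eee_2)$, the relations \eqref{norm} and
\eqref{riemann} give
\[
Q(x)=D^{-1}(\alpha_1\overline\alpha_2-\overline\alpha_1\alpha_2)(\overline\tau_0-\tau_0)=\det y,
\]
so it is an isometry.

Let $\lambda\in L$ have component $y$ in $M$. The images of $\eee_1$ and $\eee_2$ in
$\Lie(E)=\C$ are $1$ and $\tau$, so \eqref{linear form} gives
\[
\pr(o_\lambda(\xi_0))=\Omega\cdot\begin{pmatrix}1&\tau\end{pmatrix}y
\begin{pmatrix}-\tau_0\\1\end{pmatrix}=\Omega\cdot[\lambda,w(\tau_0,\tau,0)].
\]
Let $w$ be the generator of $\bm\omega$ whose dual vector is sent to $\Omega$. By
\eqref{obstruction} the left hand side is $\Omega\cdot[\lambda,w]$. As $\lambda$ is arbitrary,
$w=w(\tau_0,\tau,0)$.
\end{proof}

\subsection{The Tate curve}\label{ss:tate}

The isogeny $\mathrm{Tate}(q^D)\to\mathrm{Tate}(q)$ induced by the identity of
$\mathbb G_m$ is \'etale of degree $D$. It defines the \emph{Tate point} of $\calY$, with
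values in $\co_K((q))=\co_K[[q]][q^{-1}]$. Let $\partial$ be the generator of
$\Lie(\mathrm{Tate}(q))$ dual to the canonical differential. Its counterpart at the
complex point \eqref{point} is $\partial=(2\pi i)^{-1}\in\C=\Lie(E)$.

We recall how algebraic and analytic $q$-expansions are related
\cite[VII.4]{DR}. Suppose that a section of $\Lie(E)^\kappa$ on an open substack of $\calY$
containing the Tate point has the value $g(q)\,\partial^\kappa$ there. Then, after base change
by any $\sigma:K\to\C$, its value at \eqref{point} is $g^\sigma(e(\tau))\,\partial^\kappa$ for
$\Im\tau$ large.

\begin{lemma}\label{lem:tate}
There is an open substack $\calY^\circ\subset\calY$ containing the Tate point on which the
hypothesis of Proposition \ref{prop:adjunction} holds for $\Lambda$ and for every $m>0$
with $c(-m)\ne0$.
\end{lemma}

\begin{proof}
For each of these finitely many $m$, the vectors of norm $m$ in $\Lambda$ define an open
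and closed substack of $\calZ(m)\times_\calS\calY$. Its complement is finite over $\calY$, so
has closed image. Remove these images to obtain $\calY^\circ$.

Suppose that a geometric point of $\Spec\,\co_K((q))$ maps outside $\calY^\circ$. At that
point there is a nonzero map $A_0\to A_1$, so $E$ is isogenous to $A_0$. As
$j(A_0)\in\co_K$, the modular equation shows that $j(E)$ is a root of a monic
polynomial over $\co_K$. But a monic polynomial in
$j(\mathrm{Tate}(q))=q^{-1}+744+\cdots$ is a unit of $\co_K((q))$, and cannot vanish at any
point.
\end{proof}

\section{Modularity of the generating series}\label{s:modularity}

We can now prove the main theorems. Let $f$ be admissible, and replace it by a
multiple as in Proposition \ref{prop:complex}.

Let $\calX$ be a connected component of $\calS^*$. It is normal, proper and flat over
$\co_\kk$, so $H^0(\calX,\co_\calX)=\co_F$ for a number field $F\supset\kk$, and the Stein
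factorization $\calX\to\Spec\,\co_F$ has geometrically connected fibers. The
components of $\calX_{/\C}$ are the fibers $\calX_\sigma$ at the embeddings $\sigma:F\to\C$.

\subsection{Vertical components}

\begin{proposition}\label{prop:vertical}
After replacing $f$ by a positive integer multiple, $\calL(f)$ has a nowhere
vanishing section $s$ on $\calX$. On each $\calX_\sigma$ it is a constant multiple of $s_f$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:complex} and flat base change, the sections of $\calL(f)$ on
the generic fiber of $\calX$ form a one-dimensional $F$-vector space. A generator $s$
is a nonzero constant multiple of $s_f$ on each $\calX_\sigma$. Viewed as a rational
section on $\calX$, it therefore has vertical divisor.

We claim that $\dv(s)$ has equal multiplicities along any two irreducible
components of a fiber that meet. By Theorem \ref{thm:model}, two distinct
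components can meet only if one lies in $\Exc$ and the other in $\calR$. Fix a component
of $\Exc$, and an exceptional fiber $\PP$ mapping onto it. The quadric $\calR|_\PP$ is
connected, as $n\ge3$, so exactly one component of $\calR$ meets this component of
$\Exc$. Let $a$ and $b$ be the multiplicities of $\dv(s)$ along these components of
$\Exc$ and $\calR$, respectively. Near the image of $\PP$ we have
\[
\dv(s)=a\cdot\dv(\delta)+(b-a)\cdot\calR,
\]
and hence $\calL(f)|_\PP\iso\co_\PP(2(b-a))$.

On the other hand the pair $(A_0,A)$ is constant on $\PP$, and comes from a point of
$\calM_{(1,0)}\times\calM_{(n,0)}$. By Lemma \ref{lem:rigid} the lattice
$\Lambda_\PP=\Hom_{\co_\kk}(A_0,A)$ is self-dual of rank $n$. Proposition
\ref{prop:adjunction} and \eqref{kappa zero} now give
\[
\calL(f)|_\PP\iso\calN^{\kappa(\Lambda_\PP)}|_\PP=\co_\PP .
\]
So $a=b$, as claimed.

The fibers of $\calX\to\Spec\,\co_F$ are connected and reduced, so the claim shows that
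$\dv(s)$ is the pullback of a fractional ideal of $F$. Multiply $f$ by the class number
of $F$, and replace $s$ by the corresponding power. The ideal becomes principal, and
we divide $s$ by a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Applying the proposition to each of the finitely many components $\calX$ gives
$\sum_{m\ge0}c(-m)\calZ^\tot(m)=0$ in $\Ch^1_\Q(\calS^*)$ for every admissible $f$. Now apply
any $\Q$-linear functional, and use Proposition \ref{prop:criterion}.
\end{proof}

\subsection{The archimedean constants}

Let $f$ and $s$ be as in Proposition \ref{prop:vertical}. As $\|s_f\|=1$, the norm of $s$
on $\calX_\sigma$ is a constant, which we denote by $\|s\|_\sigma$.

\begin{proposition}\label{prop:unit}
There are an integer $N>0$ and a unit $\varepsilon\in\co_F^\times$ such that
$\|s\|_\sigma^N=|\sigma(\varepsilon)|$ for every $\sigma:F\to\C$.
\end{proposition}

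\begin{proof}
Let $\iota:\calY\to\calX$, $K$ and $\Lambda$ be as in \S\ref{ss:construction}, and put
$\kappa=\kappa(\Lambda)$. The generic fiber of $\calY$ is smooth and geometrically connected over
$K$, so pullback by $\iota$ embeds $F$ into $K$. After base change by $\sigma:K\to\C$, the
morphism $\iota$ lands in the component $\calX_{\sigma|F}$.

Lemma \ref{lem:tate} and Propositions \ref{prop:adjunction} and \ref{prop:curve} give
isomorphisms
\begin{equation}\label{pullback}
\iota^*\calL(f)\iso\iota^*\calN^\kappa\iso\Lie(E)^\kappa
\end{equation}
over $\calY^\circ$. At the Tate point they carry $s$ to $g(q)\,\partial^\kappa$ for some
$g\in\co_K((q))$. As $s$ vanishes nowhere, $g$ is a unit of $\co_K((q))$. Its leading
coefficient $g_0$ is therefore a unit of $\co_K$.

Fix $\sigma:K\to\C$. We compute the image of $s_f$ under \eqref{pullback} at the point
\eqref{point}, for $\Im\tau$ large. By Proposition \ref{prop:adjunction}, the first
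isomorphism is obtained by substituting
\[
\mathbf 1\mapsto\prod_{x\in\Lambda\smallsetminus\{0\}}[x,w]^{c(-Q(x))}\cdot w^{\otimes(k-\kappa)}
\]
in the formula of Proposition \ref{prop:complex}. It thus sends $s_f$ to
$(2\pi)^{-\kappa}\Psi^\flat(w)^{-1}w^{\otimes-\kappa}$. By Proposition \ref{prop:coordinates} we may
take $w=w(\tau_0,\tau,0)$, and then the second isomorphism sends $w^{\otimes-\kappa}$ to
$(2\pi i\,\Omega)^\kappa\,\partial^\kappa$. The powers of $2\pi$ cancel, and we find
\[
|g^\sigma(e(\tau))|=\|s\|_{\sigma|F}\cdot\frac{|\Omega|^\kappa}{|\Psi^\flat(w(\tau_0,\tau,0))|}.
\]
Let $\Im\tau\to\infty$ and compare leading terms. Proposition \ref{prop:leading} and
\eqref{discriminant} give
\[
|\sigma(g_0)|=\|s\|_{\sigma|F}\cdot\frac{|\Omega|^\kappa}{|\eta(\tau_0)|^{2\kappa}}
=\|s\|_{\sigma|F}\cdot|\sigma(\Delta_0)|^{-\kappa/12}.
\]
Thus $\|s\|_{\sigma|F}^{12}=|\sigma(g_0^{12}\Delta_0^\kappa)|$, where the unit
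$g_0^{12}\Delta_0^\kappa\in\co_K^\times$ does not depend on $\sigma$. Multiplying over all $\sigma$ with
a given restriction to $F$ proves the proposition, with $N=12[K:F]$ and
$\varepsilon=\mathrm{Nm}_{K/F}(g_0^{12}\Delta_0^\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The section $\varepsilon^{-1}s^N$ of $\calL(f)^N$ vanishes nowhere on $\calX$, and has norm $1$
at every complex point. Hence the class \eqref{class} is zero on $\calX$. This holds
for every component $\calX$, so
\[
\sum_{m\ge0}c(-m)\cdot\widehat\calZ^\tot(m)=0
\]
in $\Cha^1_\Q(\calS^*)$ for every admissible $f$. Proposition \ref{prop:criterion}
completes the proof.
\end{proof}

\end{document}
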